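\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Genus}{Genus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\newcommand{\bW}{\overline{W}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bu}{\bar{u}}

\begin{document}

\title{Exhaustive Gromov compactness from a hyperbolic area bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudoholomorphic, compactness, hyperbolic metric}

\begin{abstract}
We give a short proof of the theorem of Fish and Hofer that proper
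pseudoholomorphic curves with locally bounded area and genus subconverge in
an exhaustive Gromov sense. After the curves are suitably punctured, the
hyperbolic area lying over each compact subset of the target is bounded.
With this estimate, Gromov's original argument becomes local in the target.
No earlier compactness theorem of Gromov type is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov \cite{Gr} showed that closed pseudoholomorphic curves of bounded area
and genus in a compact target subconverge to a nodal curve. Many
applications require such a result for curves that are controlled over only
part of the target. The available theorems are of three kinds.

Those of the first kind assume that the domains have bounded topology; see
\cite{Pa,Hu,BEHWZ,CM}. Free boundary is allowed by Ivashkovich and
Shevchishin \cite{IS}, provided that there are boundedly many boundary
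circles and that each has a collar of definite modulus. Those of the second
kind, as in Taubes \cite{Ta}, treat the curves as currents. They need only an
area bound, but they forget the domain.

The third kind assumes bounds on area and genus and nothing about the
boundary. It consists of Fish's target-local theorem \cite{F2} and its
extension by Fish and Hofer \cite{FH} to exhausted targets, which is
Theorem~\ref{main} below. The difficulty is that cutting a curve along a
hypersurface may create arbitrarily many boundary circles, with no control of
the conformal structure near them. Fish overcomes this by methods from
minimal surface theory. He desingularizes the curves, controls their
injectivity radius and total curvature, applies the $\epsilon$-regularity
theorem of \cite{F1} for the second fundamental form, and so finds a trimming
to which \cite{IS} applies. Fish and Hofer extend that theorem to marked
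nodal curves, apply it over each region of the exhaustion, and join the
resulting limits into a direct limit. We know of no other proof.

Our purpose is to prove Theorem~\ref{main} without any of these steps. The
argument runs as follows.
\begin{enumerate}
\item Puncture each curve along a net, which has boundedly many points over
each compact set, and take the complete hyperbolic metric.
\item Bound the hyperbolic area over each compact set.
\item Show that long cylinders missing the net have small image. This gives
equicontinuity and also shows that nodes connect.
\item Take pointed limits of the hyperbolic surfaces. This produces the whole
limit curve at once.
\item Choose the net a second time, so that the limit is stable without it.
\end{enumerate}
For closed curves, the second step is the Gauss--Bonnet theorem. Its local
version, Proposition~\ref{area}, is the new ingredient. It follows from a
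count of Euler characteristics and one integration by parts, and it uses a
cutoff function in place of any control at the boundary.

The other ideas have been used before. Puncturing along a net is Gromov's
device \cite[\S1.5]{Gr}; see Pansu \cite{Pa} and Hummel \cite{Hu}. Cieliebak
and Mohnke \cite{CM} bound the Euler characteristic of a piece of a curve in a
stretched neck by adding and discarding shallow components and applying
monotonicity. Our count is of the same type, and Fish also combines
monotonicity with the genus bound to count short loops. The integration by
parts is the one behind McKean's spectral bound \cite{Mc}. An analogue of
Proposition~\ref{area} for extrinsic curvature is Ilmanen's local
Gauss--Bonnet estimate \cite{Il}; see also \cite{Wh}. The third step is a
length--area argument, and the appendix uses Ahlfors' method \cite{Ah}.

\section{Preliminaries}

We list the classical results that we quote, recall the definitions of
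\cite{FH}, and state the theorem.

\subsection{Hyperbolic surfaces}

All surfaces are oriented, and $S^1=\mathbb R/2\pi\mathbb Z$. Besides
uniformization, the Schwarz--Pick lemma and the Gauss--Bonnet theorem, we use
the following facts about complete hyperbolic surfaces $X$ of arbitrary
topological type; see \cite[Chapters D and E]{BP} and \cite[Chapter 4]{Bu}.

\begin{enumerate}[(H1)]
\item \emph{Thin parts.} There is a universal $\delta_0>0$ such that each
component $T$ of $\{\inj<\delta_0\}$ is a rotationally symmetric cylinder,
conformally $(0,L)\times S^1$, whose circles are not contractible in $X$. We
call $T$ a \emph{tube}. It is either the standard \emph{cusp} ($L=\infty$),
with one opening at $s=0$, or a \emph{collar} ($L<\infty$), with two openings.
As $L\to\infty$, its metric converges locally smoothly to that of the cusp.
We call
\[
T(M)=(M,L-M)\times S^1
\]
the \emph{$M$-core}, and write $X^M$ for the complement of all $M$-cores. The
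injectivity radius has a positive lower bound on $X^M$ depending only on $M$,
and it tends to $0$ uniformly on $M$-cores as $M\to\infty$.

\item \emph{Pointed limits.} A sequence of connected pointed surfaces
$(X_k,h_k,x_k)$ with $\inj(x_k)$ bounded below has a subsequence converging to
a complete hyperbolic surface $(X,h,x)$. This means that there are
orientation-preserving embeddings $\psi_k$ into $X_k$, defined on any given
compact subset of $X$ for large $k$, with $\psi_k(x)=x_k$ and
$\psi_k^*h_k\to h$ in $C^\infty_{loc}$. The images eventually contain every
ball of fixed radius about $x_k$, and $\inj\circ\psi_k\to\inj$ locally
uniformly.

\item \emph{Cusps of the limit.} In (H2), each cusp of $X$ comes from an
opening of tubes $T_k\subset X_k$ with $L_k\to\infty$. That is, in suitable
cylinder coordinates based at this opening, $\psi_k$ converges locally
smoothly to the identity of $(0,\infty)\times S^1$. Conversely, along a
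subsequence, every such sequence of openings at bounded distance from $x_k$
gives a cusp of $X$. This follows from (H1) and (H2), since $\psi_k$ and
$\psi_k^{-1}$ asymptotically preserve the metric and the injectivity radius.
\end{enumerate}

\subsection{Pseudoholomorphic curves}

An almost Hermitian manifold $(W,J,g)$ is an almost complex manifold with a
$J$-invariant Riemannian metric.

\begin{definition}[marked nodal curve]
A \emph{curve} $(u,S,j,W,J,\mu,D)$ consists of a Riemann surface $(S,j)$, a
$J$-holomorphic map $u:S\to W$, and disjoint closed discrete sets $\mu$ and
$D$ of interior points. The set $D$ is divided into pairs, and $u$ takes the
same value at both points of a pair. Points of $\mu\cup D$ are called
\emph{special}. The surface may be disconnected, non-compact or empty, and may
have boundary. The curve is \emph{boundary-immersed} if $u|_{\partial S}$ is
an immersion.

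A compact curve is \emph{stable} if $\chi(C\setminus(\mu\cup D))<0$ for each
component $C$ of $S$ on which $u$ is constant. A non-compact curve is stable
if it is exhausted by compact stable subcurves.
\end{definition}

Components and genus always refer to $S$, before nodal pairs are identified.
The genus of a non-compact surface is the supremum of the genera of its
compact subsurfaces. In a proper stable curve without boundary, every constant
component is closed and satisfies the inequality above.

We use three local facts \cite[Theorems 4.1.1 and 4.1.2, Lemma 2.4.1]{MS}.
\begin{enumerate}[({A}1)]
\item If $j_k\to j$ and $J_k\to J$ smoothly, and $(j_k,J_k)$-holomorphic maps
converge locally uniformly, then they converge in $C^\infty_{loc}$ in the
interior. (The gradient bound assumed in \cite{MS} is automatic: otherwise
rescaling would give a constant limit with non-zero derivative.)
\item A continuous map of a disk that is $J$-holomorphic with finite area away
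from the origin is smooth.
\item The critical points of a non-constant connected curve are isolated.
\end{enumerate}

\subsection{Convergence of pseudoholomorphic curves}

Blow up each point of $D$ to its circle of directions. A \emph{decoration} $r$
identifies the two circles of each pair by an orientation-reversing orthogonal
map. We write $S^{D,r}$ for the glued surface and $\Gamma_i$ for the resulting
\emph{special circles}. The map $u$ lifts continuously to $S^{D,r}$.

\begin{definition}[Gromov convergence]\label{gromov}
Compact stable boundary-immersed curves $(u_k,S_k,j_k,W,J_k,\mu_k,D_k)$
converge to such a curve $(u,S,j,W,J,\mu,D)$ if $J_k\to J$ smoothly and, for
large $k$, there are finite sets $\mu'$, $\mu_k'$ of non-special interior
points, decorations $r$, $r_k$, and diffeomorphisms
$\phi_k:S^{D,r}\to S_k^{D_k,r_k}$ with the following properties.
\begin{enumerate}[(G1)]
\item All components of $S\setminus(\mu\cup\mu'\cup D)$ and of
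$S_k\setminus(\mu_k\cup\mu_k'\cup D_k)$ have negative Euler characteristic.
Let $\hat h$ and $\hat h_k$ be their complete conformal hyperbolic metrics of
finite area with geodesic boundary.
\item $\phi_k(\mu)=\mu_k$ and $\phi_k(\mu')=\mu_k'$. Each $\phi_k(\Gamma_i)$
is an $\hat h_k$-geodesic, where a special circle of $S_k^{D_k,r_k}$ counts as
a degenerate geodesic.
\item $\phi_k^*\hat h_k\to\hat h$ in $C^\infty_{loc}$ away from
$\mu\cup\mu'\cup\bigcup_i\Gamma_i$.
\item $u_k\circ\phi_k\to u$ uniformly, and in $C^\infty_{loc}$ away from
$\bigcup_i\Gamma_i$.
\item The $\hat h_k$-lengths of the boundary circles are bounded away from $0$
and $\infty$.
\end{enumerate}
\end{definition}

\begin{definition}[proper exhaustion]
Almost Hermitian manifolds $(W_k,J_k,g_k)$ \emph{properly exhaust}
$(\bW,\bar J,\bar g)$ if the $W_k$ are open subsets with union $\bW$, the
closure of $W_k$ is a compact manifold with boundary contained in $W_{k+1}$,
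and $(J_k,g_k)\to(\bar J,\bar g)$ in $C^\infty_{loc}$.
\end{definition}

\begin{definition}[exhaustive Gromov convergence]\label{exhaustive}
Consider proper stable curves without boundary $u_k:S_k\to W_k$ and
$\bu:\bS\to\bW$. A subsequence $\{u_{k_i}\}$ \emph{converges exhaustively} to
$\bu$ if there are compact subsurfaces $\bS^\ell\subset\bS$ and, for
$i\geq\ell$, $S_{k_i}^\ell\subset S_{k_i}$ such that:
\begin{enumerate}[(E1)]
\item $\bS^\ell$ lies in the interior of $\bS^{\ell+1}$, and
$\bigcup_\ell\bS^\ell=\bS$;
\item $S_{k_i}^\ell$ lies in the interior of $S_{k_i}^{\ell+1}$ for $\ell<i$;
\item $u_{k_i}^{-1}(W_\ell)\subset S_{k_i}^\ell$;
\item for each $\ell$, the restrictions to $S_{k_i}^\ell$, with the special
points they contain, are stable boundary-immersed curves that converge to the
restriction of $\bu$ to $\bS^\ell$ in the sense of Definition~\ref{gromov}.
\end{enumerate}
\end{definition}

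\begin{remark}
Here the $W_\ell$ keep their original labels. If they were relabelled along
with the curves, (E3) for $i=\ell$ would force $S_{k_i}$ to be compact. We
construct $S_k^\ell$ for each $\ell$ and all large $k$, so thinning the
subsequence also gives the relabelled statement for $i>\ell$.
\end{remark}

\begin{theorem}[exhaustive Gromov compactness \cite{FH}]\label{main}
Let $(W_k,J_k,g_k)$ properly exhaust $(\bW,\bar J,\bar g)$, and let
$(u_k,S_k,j_k,W_k,J_k,\mu_k,D_k)$ be proper stable curves without boundary.
Suppose there are constants $C_m$ such that, for all $k\geq m$,
\begin{enumerate}[(C1)]
\item $\Area_{u_k^*g_k}\big(u_k^{-1}(W_m)\big)\leq C_m$,
\item $\Genus\big(u_k^{-1}(W_m)\big)\leq C_m$,
\item $\#\big((\mu_k\cup D_k)\cap u_k^{-1}(W_m)\big)\leq C_m$.
\end{enumerate}
Then a subsequence converges exhaustively to a proper stable marked nodal
curve without boundary in $(\bW,\bar J)$.
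\end{theorem}

\section{Proof of exhaustive Gromov compactness}

We assume the hypotheses of Theorem~\ref{main} throughout. Subsequences keep
the index $k$, and ``bounded'' means bounded independently of $k$ for large
$k$. We fix a smooth proper function $f:\bW\to[0,\infty)$.

We first normalize the metric. Call a chart of $\bW$ \emph{taming} if the
standard symplectic form $\omega_0$ tames $\bar J$ in it. Such charts cover
$\bW$. Let $r(p)$ be the supremum of the radii $r\leq1$ for which the closed
$r$-ball about $p$ is compact and lies in a taming chart. This function is
positive and $1$-Lipschitz. Multiply $\bar g$ and all $g_k$ by one smooth
function that is at least $(100/r)^2$. This changes only the constants in the
theorem. Any path from $p$ that leaves the old ball of radius $r(p)/2$ now has
length greater than $30$. Hence we may assume that
\emph{$\bar g$ is complete and every ball of radius $20$ is relatively compact
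in a taming chart}.

Distances in $\bW$ refer to $\bar g$. We write $K^r$ for the closed
$r$-neighborhood of a compact set $K$. Unless another metric is named, lengths
and areas in $S_k$ refer to $u_k^*g_k$. On a compact set, $g_k$-lengths and
$\bar g$-lengths differ by a factor of at most $2$ for large $k$. Finally,
\[
V_r(z):=\text{the component of }u_k^{-1}\big(B_r(u_k(z))\big)
\text{ containing }z.
\]

\subsection{Monotonicity and nets}

The first lemma is classical. We include the proof to show that the constants
do not depend on $k$.

\begin{lemma}[isoperimetric inequality and monotonicity]\label{mono}
Let $K\subset\bW$ be compact and let $r>0$. There are $C,\alpha>0$ such that
the following hold for large $k$.
\begin{enumerate}[(a)]
\item If $Y\subset S_k$ is a compact subsurface and $u_k(Y)\subset B_{15}(p)$
for some $p\in K$, then $\Area(Y)\leq C\Length(\partial Y)^2$.
\item If $z\in u_k^{-1}(K)$ lies on a non-constant component, then
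$\Area(V_r(z))\geq\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each ball in (a) lies in one of finitely many balls of radius $16$, on which
$\omega_0=d\lambda_0$ tames $J_k$ uniformly for large $k$. A loop $\gamma$ in
Euclidean space satisfies $|\int_\gamma\lambda_0|\leq\Length(\gamma)^2$, as one
sees by translating it to pass through the origin. Stokes' theorem gives (a).

For (b), we may take $r$ smaller than $1$ and than the injectivity radius on
$K$. For $0<t<r$, let $A(t)$ be the area of the part of $V_r(z)$ on which
$\dist(u_k,u_k(z))\leq t$. This part is compact by properness, and $A(t)>0$.
By (a) and the coarea formula, $A\leq4C(A')^2$ almost everywhere. Integrating
$(\sqrt A)'$ gives $\Area(V_r(z))\geq r^2/16C$.
\end{proof}

\begin{definition}[net]
A sequence of finite sets $Q_k\subset S_k\setminus(\mu_k\cup D_k)$ is a
\emph{net} if, for every compact $K\subset\bW$:
\begin{enumerate}[(N1)]
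\item $\#\big(Q_k\cap u_k^{-1}(K)\big)$ is bounded;
\item for large $k$, whenever $z\in u_k^{-1}(K)$ lies on a non-constant
component, $V_3(z)$ contains at least three points of $Q_k$.
\end{enumerate}
\end{definition}

Nets exist. Take a maximal $1$-separated set $\{p_i\}\subset\bW$. For each $i$
such that $W_k$ contains the closure of $B_2(p_i)$, choose three non-special
points in every non-constant component of $u_k^{-1}(B_2(p_i))$ that meets
$u_k^{-1}(B_1(p_i))$. Then (N2) holds by construction. For each $i$, the number
of these components is finite by properness, and bounded by (C1) and
Lemma~\ref{mono}(b) with $r=1$. This gives (N1).

Given a net, put $P_k=\mu_k\cup D_k\cup Q_k$. Let $X_k$ be the union of the
components of $S_k\setminus P_k$ with non-abelian fundamental group, and let
$h_k$ be its complete conformal hyperbolic metric. By (N2) and stability,
$X_k$ contains $u_k^{-1}(K)\setminus P_k$ for each compact $K$ and large $k$.

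\subsection{Two estimates}

\begin{proposition}[local hyperbolic area bound]\label{area}
For every net and every compact $K\subset\bW$, the $h_k$-area of
$u_k^{-1}(K)\setminus P_k$ is bounded.
\end{proposition}

\begin{proof}
Put $F=f\circ u_k$. Choose $a<b<c$ such that $K\subset\{f\leq a\}$ and
$\{f\leq a\}^3\subset\{f<b\}$. By Sard's theorem we may assume that, for every
$k$, the numbers $b$ and $c$ are regular values of $F$ and are not in
$F(P_k)$. For large $k$ the set $\{F\leq c\}$ is compact. Its area, genus and
number of points of $P_k$ are all at most some constant $A$.

\emph{A subsurface of bounded topology.} Let $N$ be the union of the
components of $\{F\leq c\}$ that meet $\{F\leq a\}$. Define $\Sigma_0\subset N$
in the same way from $\{F\leq b\}$. Let $\Sigma$ be the union of $\Sigma_0$
with all components of $N\setminus\Sigma_0$ that do not meet $\partial N$, and
let $E$ be the closure of $N\setminus\Sigma$.

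Each component of $E$ has boundary at both levels $b$ and $c$, and at no other
level. It therefore contains a point $z$ with $F(z)=(b+c)/2$, and it contains
$V_r(z)$ for some $r>0$ depending only on $f$, $b$ and $c$. By
Lemma~\ref{mono}(b), the number $n$ of components of $E$ is bounded.

Cap off $\partial N$ with disks. The resulting closed surface has Euler
characteristic at least $-2A$. It is the union of $\Sigma$ and $n$ connected
surfaces with non-empty boundary, each of which has $\chi\leq1$. Hence
$-\chi(\Sigma)\leq2A+n$, and
$\Sigma':=\operatorname{Int}(\Sigma)\setminus P_k$ satisfies
\[
-\chi(\Sigma')\leq3A+n.
\]

\emph{The area.} Every component of $\Sigma$ meets $\{F\leq a\}$. It is thus
either a stable constant component of $S_k$ or, by (N2), contains three points
of $Q_k$. So every component of $\Sigma'$ has negative Euler characteristic.
Let $h'$ be the complete hyperbolic metric of $\Sigma'$. The Schwarz--Pick
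lemma gives $h_k\leq h'$ on $\Sigma'$.

The surface $(\Sigma',h')$ consists of its convex core, which has area
$-2\pi\chi(\Sigma')$, and one funnel for each circle of $\partial\Sigma$. On a
funnel, $h'=dt^2+\cosh^2t\,d\sigma^2$ with $t\geq0$. If $\xi$ is smooth and
vanishes for large $t$, then
\[
\int_0^\infty\xi^2\cosh t\,dt=-2\int_0^\infty\xi\,\xi_t\sinh t\,dt
\leq2\int_0^\infty|\xi|\,|\xi_t|\cosh t\,dt.
\]
Integrating in $\sigma$ and applying the Cauchy--Schwarz inequality gives
$\int\xi^2\leq4\int|d\xi|^2$ on the funnel.

Take $\xi=\beta\circ u_k$, where $\beta:\bW\to[0,1]$ is a fixed smooth function
that equals $1$ on $K$ and is supported in $\{f<b\}$. Then $\xi$ vanishes near
$\partial\Sigma$. The Dirichlet integral is conformally invariant, so it can be
computed in the metric $u_k^*g_k$. We obtain
\begin{align*}
\Area_{h_k}\big(u_k^{-1}(K)\setminus P_k\big)
&\leq\int_{\Sigma'}\xi^2\,dA_{h'}
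\leq-2\pi\chi(\Sigma')+4\int_{\Sigma'}|d\xi|^2\\
&\leq2\pi(3A+n)+4A\sup|d\beta|_{g_k}^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[long cylinders]\label{cyl}
Fix a net, a compact set $K\subset\bW$ and $\eta>0$. There is $M$ such that
the following holds for large $k$. Suppose $(0,L)\times S^1$, with
$2M<L\leq\infty$, is conformally embedded in $S_k\setminus Q_k$. If
$u_k\big((M,L-M)\times S^1\big)$ meets $K$, then it has diameter at most
$\eta$.
\end{lemma}

\begin{proof}
We may assume that $L<\infty$ and that the cylinder lies on a non-constant
component. Let $p\in K$ be a point of the image in question, and let $A$ bound
the area of $u_k^{-1}(K^{25})$. Let $\lambda(s)$ be the length of the part of
$\{s\}\times S^1$ lying over $K^{25}$. By conformality and the Cauchy--Schwarz
inequality, $\int\lambda(s)^2\,ds\leq2\pi A$. So there are $s\in(0,M)$ and
$t\in(L-M,L)$ with
\[
\lambda(s),\ \lambda(t)\leq\varepsilon:=(2\pi A/M)^{1/2}.
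\]
Take $M$ so large that $\varepsilon<1/2$, and put $Y=[s,t]\times S^1$. A
boundary circle of $Y$ whose image meets $B_{20}(p)$ cannot leave $K^{25}$.
It therefore has length at most $\varepsilon$, and its image has diameter less
than $1$.

If $y\in Y$ and $u_k(y)\in B_{15}(p)$, then $V_3(y)$ contains a point of $Q_k$
and hence meets $\partial Y$. Thus $u_k(Y)\cap B_{15}(p)$ is covered by two
sets of diameter at most $7$, and $\dist(p,\cdot)$ cannot take every value in
$[0,15)$ on it. Since $u_k(Y)$ is connected and contains $p$, it lies in
$B_{15}(p)$.

Lemma~\ref{mono}(a) now gives $\Area(Y)\leq4C\varepsilon^2$. For large $M$ this
is less than the constant $\alpha$ of Lemma~\ref{mono}(b) for $K^{25}$ and
$r=\eta/5$. Then $V_r(y)$ meets $\partial Y$ for every $y\in Y$. So the
connected set $u_k(Y)$ lies within $\eta/5$ of two loops of diameter at most
$2\varepsilon$. Its diameter is at most $4\eta/5+4\varepsilon$, which is at
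most $\eta$ for large $M$.
\end{proof}

The lemma applies to the tubes of $X_k$. It also applies to an embedded
hyperbolic disk with its center removed, which is a cylinder with $L=\infty$.
This second case gives the following statement.
\begin{enumerate}[(EC)]
\item For all $K$, $\eta$ and $M$ there is $\rho>0$ such that, for large $k$,
every $h_k$-ball of radius $\rho$ centered in $X_k^M$ is embedded, and its
image either misses $K$ or has diameter at most $\eta$.
\end{enumerate}

\subsection{The limit curve}

\begin{proposition}[convergence with a net]\label{limit}
Fix a net. After passing to a subsequence, there are
\begin{itemize}
\item a proper $\bar J$-holomorphic map $\bu:\bS\to\bW$, where $\bS$ has no
boundary,
\item disjoint closed discrete sets $\bar P,\Lambda\subset\bS$, and a conformal
hyperbolic metric $h$ on their complement with a cusp at each of their points,
\item embeddings $\psi_k$ into $S_k$, defined on any given compact subset of
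$\bS\setminus\Lambda$ for large $k$,
\end{itemize}
with the following properties.
\begin{enumerate}[(L1)]
\item $u_k\circ\psi_k\to\bu$ in $C^\infty_{loc}(\bS\setminus\Lambda)$, and
$\psi_k^*h_k\to h$ in $C^\infty_{loc}$ away from $\bar P\cup\Lambda$. Moreover
$\psi_k^{-1}(P_k)\subset\bar P$, and each point of $\bar P$ has a fixed
neighborhood on which $\psi_k$ is eventually a holomorphic isometry. There is
a splitting $\bar P=\bar\mu\sqcup\bar D_0\sqcup\bar Q$, with $\bar D_0$ divided
into pairs, such that $\psi_k$ eventually sends each point to $\mu_k$, $D_k$ or
$Q_k$ respectively, and pairs to pairs.

\item $\Lambda$ is divided into pairs $\{d,d'\}$ with $\bu(d)=\bu(d')$. To each
pair belong collars $T_k\subset X_k$ with $L_k\to\infty$. Near $d$ and $d'$, the
map $\psi_k$ is the identity in the cylinder coordinates based at the two
openings of $T_k$, and
\[
\lim_{M\to\infty}\ \limsup_{k\to\infty}\ \sup_{T_k(M)}\dist\big(u_k,\bu(d)\big)=0.
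\]

\item Every sequence $z_k\in S_k$ with $u_k(z_k)$ in a compact set has a
subsequence of one of two types. Either $z_k=\psi_k(y_k)$, where $y_k$
converges in $\bS\setminus\Lambda$; or $z_k\in T_k(M_k)$, where $M_k\to\infty$
and the $T_k$ belong to one pair in $\Lambda$.

\item Every constant component $C$ of $\bS$ is closed, and
$\chi\big(C\setminus(\bar P\cup\Lambda)\big)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We make countably many choices of subsequence and combine them by the diagonal
argument.

\emph{Step 1: the thick parts.} Fix $K$ and $M$, and take $\rho$ from (EC) with
$\eta=1$. The $\rho$-balls about the points of a maximal $2\rho$-separated
subset of $X_k^M\cap u_k^{-1}(K)$ are embedded and disjoint, and they lie over
$K^1$. By Proposition~\ref{area}, there are boundedly many of them.

Letting $K$ exhaust $\bW$ and $M\to\infty$, we obtain countably many sequences
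of centers. Arrange that the distance between any two of these sequences
converges in $[0,\infty]$, and keep one sequence from each class at finite
distance. Let $(X,h)$ be the disjoint union of the pointed limits given by
(H2), with embeddings $\psi_k$. By construction, for all $K$ and $M$ there is a
compact set $X(K,M)\subset X$ such that
\begin{equation}\label{cover}
X_k^M\cap u_k^{-1}(K)\subset\psi_k\big(X(K,M)\big)\quad\text{for large }k.
\end{equation}

By (EC), the maps $u_k\circ\psi_k$ are locally equicontinuous as maps into the
one-point compactification $\bW\cup\{\infty\}$. So a subsequence converges
locally uniformly to a continuous map $v:X\to\bW\cup\{\infty\}$. By (A1), the
convergence is smooth on the open set $\Omega=v^{-1}(\bW)$, and $v$ is
$\bar J$-holomorphic there. By (C1), $v$ has finite area over compact sets.

\emph{Step 2: the thin parts.} Call a cusp of $X$ \emph{finite} if $v$ does not
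tend to $\infty$ along it. Consider tubes $T_k\subset X_k$ such that
\begin{equation}\label{deep}
u_k\big(T_k(M_k)\big)\text{ meets a fixed compact set }K
\text{ for some }M_k\to\infty.
\end{equation}
By (H3), every finite cusp comes from such tubes. For any such tubes,
Lemma~\ref{cyl} gives
\begin{equation}\label{small}
\lim_{M\to\infty}\ \limsup_{k\to\infty}\ \diam u_k\big(T_k(M)\big)=0.
\end{equation}
In particular, for a fixed large $M$, the boundary of $T_k(M)$ lies in
$X_k^M\cap u_k^{-1}(K^1)$. By \eqref{cover} and (H3), along a subsequence each
opening of $T_k$ gives a cusp of $X$. By \eqref{small}, $v$ has a limit in
$\bW$ along this cusp. The two openings of a collar give two different cusps
with the same limit.

Define $\bS$ by adding to $\Omega$ one point for each finite cusp. By (A2), $v$
extends to a $\bar J$-holomorphic map $\bu:\bS\to\bW$. In each finite cusp,
(H3) allows us to modify $\psi_k$ for large $k$, using a cutoff, so that it
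equals the identity in cylinder coordinates between a fixed level and
$s=L_k/2$. The convergence is not affected.

For each finite cusp, we may assume that its tubes $T_k$ are all collars or all
cusps. In the first case we put the added point in $\Lambda$ and pair it with
the point from the other opening. Then \eqref{small} gives (L2).

In the second case we put the added point in $\bar P$. Here $u_k(T_k(M))$ is
relatively compact in $W_k$. By properness, $T_k$ is then a punctured
neighborhood of a point of $P_k$, so $\psi_k$ extends holomorphically over the
added point. By \eqref{small} the convergence $u_k\circ\psi_k\to\bu$ is uniform
near that point, and by (A1) it is smooth.

\emph{Step 3: proof of {\rm(L3)}.} If infinitely many $z_k$ lie in $X_k^M$ for
some $M$, then \eqref{cover} gives the first alternative. Otherwise, along a
subsequence, $z_k$ lies in a core $T_k(M_k)$ with $M_k\to\infty$, or is the
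puncture of a cusp $T_k$. These tubes satisfy \eqref{deep}, so along a
subsequence they are the tubes of a finite cusp. If they are cusps we have the
first alternative, and if they are collars we have the second.

\emph{Step 4: properness.} Let $K$ be compact. If $y\in X^M$ and $v(y)\in K$,
then $\psi_k(y)\in X_k^{M'}\cap u_k^{-1}(K^1)$ for large $k$, where $M'$
depends only on $M$. By \eqref{cover} and the injectivity of $\psi_k$, the set
$X^M\cap v^{-1}(K)$ is compact.

Since $\inj\circ\psi_k\to\inj$, the map $\psi_k$ eventually sends any compact
connected subset of a deep core of $X$ into a deep core of $X_k$. So by
Lemma~\ref{cyl}, for large $M$, every $M$-core of $X$ whose image meets $K$ has
image of diameter at most $1$. The boundary of such a core lies in the compact
set $X^M\cap v^{-1}(K^1)$, so there are only finitely many of them. Each is
either relatively compact in $X$ or part of a finite cusp. Therefore
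$\bu^{-1}(K)$ is compact and contains finitely many added points.

\emph{Step 5: the remaining assertions.} For each $p\in\bar P$, we may assume
that $\psi_k(p)$ lies in the same one of $\mu_k$, $D_k$, $Q_k$ for all large
$k$. If it lies in $D_k$, then its partner has the same image. By (L3), along a
subsequence the partner is $\psi_k(p')$ for a fixed $p'\in\bar P$. This
completes (L1).

Finally, a constant component $C$ is compact by properness. The set
$C\setminus(\bar P\cup\Lambda)$ is open and closed in $X$, so $h$ is complete on
it. This gives (L4).
\end{proof}

A constant component in (L4) might owe its stability to a point of $\bar Q$. We
prevent this by using one limit to choose a better net. For any limit as in
Proposition~\ref{limit}, let $Z\subset\bW$ be the image of $\bar P\cup\Lambda$
and of the constant components. By properness, $Z$ meets each compact set in
finitely many points.

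\begin{lemma}[a better net]\label{better}
The subsequence and the net in Proposition~\ref{limit} can be chosen so that no
point of $\bar Q$ lies on a constant component.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{limit} to any net. By (A3), there is a closed discrete
set $R\subset\bS\setminus(\bar P\cup\Lambda)$ of points where $d\bu\neq0$, such
that every point $y$ of a non-constant component can be joined to three points
of $R$ by paths with image in $B_1(\bu(y))$. Exhaust $R$ by finite sets $R_k$
that grow so slowly that $\psi_k$ is defined on $R_k$ and
$\dist(u_k\circ\psi_k,\bu)\leq1$ there. Put $Q_k'=\psi_k(R_k)$.

We claim that $\{Q_k'\}$ is a net. Property (N1) holds because $\bu$ is proper.
Suppose that (N2) fails at points $z_k$, where $u_k(z_k)\to p$. Choose
$r\in(0,1)$ such that the sphere of radius $r$ about $p$ misses $Z$. The
component through $z_k$ is not mapped into $B_r(p)$, since it would then be
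closed, and constant by Lemma~\ref{mono}(a). So there is a path from $z_k$,
with image in the closed $r$-ball, that ends at a point $z_k'$ over the sphere.

By (L2), (L3) and the choice of $r$, along a subsequence $z_k'=\psi_k(y_k)$,
where $y_k$ converges to a point $y\notin\Lambda$ of a non-constant component.
Join $y$ to three points of $R$ as above by paths avoiding $\Lambda$, and apply
$\psi_k$. This shows that $V_3(z_k)$ contains three points of $Q_k'$, which is
a contradiction.

Now apply Proposition~\ref{limit} to $\{Q_k'\}$, and denote the new objects by
primes. Suppose that $q'\in\bar Q'$ lies on a constant component $C$. Along a
subsequence, $\psi_k'(q')=\psi_k(q)$ for a fixed $q\in R$. Choose a closed disk
$\Delta\subset\bS$ about $q$ that contains no other point of
$R\cup\bar P\cup\Lambda$ and satisfies $\bu(q)\notin\bu(\partial\Delta)$. Let
$C_0$ be obtained from $C$ by deleting small cusp disks about all points of
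$\bar P'\cup\Lambda'$. By (L4), $\chi(C_0)<0$.

Consider the image under $\psi_k'$ of the union of $C_0$ and the disk about
$q'$. It is connected and contains $\psi_k(q)$, and its image under $u_k$
shrinks to the point $\bu(q)$. For large $k$ it therefore misses
$\psi_k(\partial\Delta)$, and so lies in $\psi_k(\Delta)$. Thus $\psi_k'(C_0)$
is a connected subsurface of the punctured disk
$\psi_k(\Delta\setminus\{q\})\subset X_k'$. Since its Euler characteristic is
negative, it has at least three boundary circles, and at most two of them can
encircle the puncture. The others are contractible in $X_k'$. But they are
circles of tubes, which contradicts (H1).
\end{proof}

\subsection{Completion of the proof}

We restate the theorem and check that the limit just constructed meets
Definition~\ref{exhaustive}.

\begin{restated}[exhaustive Gromov compactness]
Let $(W_k,J_k,g_k)$ properly exhaust $(\bW,\bar J,\bar g)$. Every sequence of
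proper stable curves without boundary $u_k:S_k\to W_k$ satisfying
{\rm(C1)--(C3)} has a subsequence that converges exhaustively to a proper
stable curve without boundary.
\end{restated}

\begin{proof}
Take the limit $\bu:\bS\to\bW$ of Lemma~\ref{better}, with marked points
$\bar\mu$ and nodal pairs $\bar D=\bar D_0\cup\Lambda$. Choose regular values
$c_1<c_2<\cdots\to\infty$ of $f\circ\bu$, not in $f(Z)$, such that
$W_\ell\subset\{f<c_\ell\}$. Set
\[
\bS^\ell=\{f\circ\bu\leq c_\ell\},\qquad S_k^\ell=\{f\circ u_k\leq c_\ell\}.
\]
Each $\bS^\ell$ is a compact boundary-immersed curve, and it is stable by (L4)
and Lemma~\ref{better}. Hence $\bu$ is stable. The inclusions in (E1)--(E3) are
clear, so it remains to prove (E4).

Fix $\ell$, and write $Y=\bS^\ell$ and $Y_k=S_k^\ell$. For large $k$, the set
$Y_k$ is compact, and (L1)--(L3) show that $c_\ell$ is a regular value of
$f\circ u_k$ that is not attained on $P_k$. So $Y_k$ is a boundary-immersed
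curve. It is stable because its constant components are components of $S_k$.

Compose $\psi_k$ with diffeomorphisms that are supported near $\partial Y$ and
tend to the identity, so that $\psi_k(\partial Y)=\partial Y_k$. Let $Y(M)$ be
obtained from $Y$ by deleting the cusp disks $\{s>M\}$ about the points of
$\Lambda\cap Y$. By (L2) and (L3), for $M$ large and then $k$ large,
\begin{equation}\label{decomp}
Y_k=\psi_k\big(Y(M)\big)\ \sqcup\ \bigsqcup T_k(M),
\end{equation}
with one collar for each pair in $\Lambda\cap Y$.

Choose a finite set $\mu'\supset\bar Q\cap Y$ of non-special interior points
such that every component of $Y':=Y\setminus(\bar\mu\cup\mu'\cup\bar D)$ has
negative Euler characteristic. Since $\psi_k^*h_k\to h$, a further modification
tending to the identity makes $\psi_k$ an isometry near each point of
$\mu'\setminus\bar Q$. Put $\mu_k'=\psi_k(\mu')$. By \eqref{decomp}, the
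components of $Y_k':=Y_k\setminus(\mu_k\cup\mu_k'\cup D_k)$ also have negative
Euler characteristic, so (G1) holds. Let $\hat h$ and $\hat h_k$ be the metrics
in (G1). Lemma~\ref{metric} below shows that
\begin{equation}\label{metrics}
\psi_k^*\hat h_k\to\hat h\quad\text{in }C^\infty_{loc}(Y'),
\text{ up to the boundary.}
\end{equation}

Consider a pair $\{d,d'\}\subset\Lambda\cap Y$ and small $\hat h$-horocycles
about $d$ and $d'$. By \eqref{metrics}, for large $k$ their images under
$\psi_k$ bound an annulus in $T_k$ whose boundary is strictly convex for
$\hat h_k$. This annulus contains the simple closed $\hat h_k$-geodesic
$\gamma_k$ homotopic to the circles of $T_k$. The horocycles can be arbitrarily
small. Hence there are $M_k\to\infty$, growing slowly, such that
$\gamma_k\subset T_k(M_k)$ for each pair, \eqref{decomp} holds with $M=M_k$, and
$\sup_{Y(M_k)}\dist(u_k\circ\psi_k,\bu)\to0$.

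Fix any decoration $r$ of $Y$. Near the points of $\bar D_0$, the map $\psi_k$
is the identity in cusp coordinates. So it lifts to the blow-ups and carries
$r$ to a decoration $r_k$ of $Y_k$. Let $\phi_k$ be this lift on $Y(M_k)$. What
remains of $Y^{\bar D,r}$ is one annulus for each pair in $\Lambda\cap Y$.
Extend $\phi_k$ over it as a diffeomorphism onto $T_k(M_k)$ that takes the
special circle to $\gamma_k$.

Now (G2) holds by construction, and \eqref{metrics} gives (G3) and (G5). The
smooth convergence in (G4) is (L1). The uniform convergence holds on $Y(M_k)$
by the choice of $M_k$, and on the annuli by (L2). Finally, choose
$k_1<k_2<\cdots$ such that $k_i$ is large enough in the above for every
$\ell\leq i$. This subsequence satisfies Definition~\ref{exhaustive}.
\end{proof}

\appendix

\section{Hyperbolic metrics on compact pieces}

Definition~\ref{gromov} uses the hyperbolic metric of each compact piece,
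whereas Proposition~\ref{limit} uses that of the whole curve. The maximum
principle lets us pass from one to the other. We keep the notation of the
preceding proof.

\begin{lemma}[change of hyperbolic metric]\label{metric}
$\psi_k^*\hat h_k\to\hat h$ in $C^\infty_{loc}(Y')$, up to the boundary.
\end{lemma}

\begin{proof}
Write $\hat h=e^{2w}h$ on $Y'$, so that $\Delta_hw=e^{2w}-1$. Every hyperbolic
cusp metric is asymptotic to $|dz|^2/(|z|\log|z|)^2$ in any holomorphic
coordinate at its puncture. Hence $w\to0$ at the points of $\Lambda\cap Y$. The
equation gives $\Delta_hw\to0$ there, and the interior gradient estimate on the
universal cover of the cusp gives $|dw|_h\to0$.

Let $w_M$ be obtained from $w$ by multiplying, in the cusps at
$\Lambda\cap Y$, by a cutoff function of $s/M$ that equals $1$ for $s\leq M$
and $0$ for $s\geq2M$. The derivatives of the cutoff are bounded with respect
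to $h$, uniformly in $M$. Given $\varepsilon\in(0,\frac14)$, we can therefore
fix an arbitrarily large $M$ for which the curvature of $e^{2w_M}h$ is within
$\varepsilon$ of $-1$.

Using \eqref{decomp}, define a conformal metric $m_k$ on $Y_k'$ to be
$e^{2w_M\circ\psi_k^{-1}}h_k$ over $Y(2M)$, and $h_k$ on the cores $T_k(2M)$.
Near each puncture $\psi_k$ is an isometry from $h$ to $h_k$, so there $m_k$ is
the cusp metric $(\psi_k)_*\hat h$. On compact sets,
$\psi_k^*m_k\to e^{2w_M}h$ smoothly. In particular, the geodesic curvature of
$\partial Y_k$ tends smoothly to $0$. After multiplying $m_k$ near the boundary
by a factor that tends smoothly to $1$, we may assume that $\partial Y_k$ is
geodesic. For large $k$, the curvature $\kappa_k$ of $m_k$ satisfies
$|\kappa_k+1|\leq2\varepsilon$ everywhere.

Write $\hat h_k=e^{2v_k}m_k$. Then $v_k\to0$ at each puncture, and
\[
\Delta_{m_k}v_k=e^{2v_k}+\kappa_k,\qquad
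\partial_\nu v_k=0\ \text{ on }\partial Y_k.
\]
At a positive maximum of $v_k$ we have $\Delta v_k\leq0$; by the Neumann
condition this holds also at a boundary point. Likewise $\Delta v_k\geq0$ at a
negative minimum. Hence $|e^{2v_k}-1|\leq2\varepsilon$ on $Y_k'$.

On a given compact subset of $Y'$ we have $w_M=w$ for large $M$, so there
$\psi_k^*m_k\to\hat h$, and $m_k$ does not depend on $M$. Since $\varepsilon$
is arbitrary, $v_k\circ\psi_k\to0$ locally uniformly. Elliptic estimates for
the Neumann problem above improve this to smooth convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans.
Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic
geometry}, Springer, 1992.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom.
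Topol. \textbf{7} (2003), 799--888.

\bibitem{Bu} P.~Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Birkh\"auser, 1992.

\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Compactness for punctured
holomorphic curves}, J. Symplectic Geom. \textbf{3} (2005), 589--654.

\bibitem{F1} J.~W. Fish, \emph{Estimates for $J$-curves as submanifolds},
Internat. J. Math. \textbf{22} (2011); arXiv:0912.4445.

\bibitem{F2} J.~W. Fish, \emph{Target-local Gromov compactness}, Geom. Topol.
\textbf{15} (2011), 765--826.

\bibitem{FH} J.~W. Fish and H.~Hofer, \emph{Exhaustive Gromov compactness for
pseudoholomorphic curves}, Ast\'erisque \textbf{415} (2020); arXiv:1811.09321.

\bibitem{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Hu} C.~Hummel, \emph{Gromov's compactness theorem for
pseudo-holomorphic curves}, Birkh\"auser, 1997.

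\bibitem{Il} T.~Ilmanen, \emph{Singularities of mean curvature flow of
surfaces}, preprint, 1995.

\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness
theorem for $J$-complex curves with boundary}, Internat. Math. Res. Notices
(2000), no.~22, 1167--1206; see also arXiv:math/9903047.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Mc} H.~P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on
a manifold of negative curvature}, J. Differential Geom. \textbf{4} (1970),
359--366.

\bibitem{Pa} P.~Pansu, \emph{Compactness}, in Holomorphic curves in symplectic
geometry (M.~Audin and J.~Lafontaine, eds.), Birkh\"auser, 1994.

\bibitem{Ta} C.~H. Taubes, \emph{The structure of pseudo-holomorphic
subvarieties for a degenerate almost complex structure and symplectic form on
$S^1\times B^3$}, Geom. Topol. \textbf{2} (1998), 221--332.

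\bibitem{Wh} B.~White, \emph{On the compactness theorem for embedded minimal
surfaces in $3$-manifolds with locally bounded area and genus},
arXiv:1503.02190.

\end{thebibliography}

\end{document}
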